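# On the range of validity of the connection between GARCH processes and nonextensive statistical mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The returns of a $GARCH(1,1)$ process, with parameters $b$ and $c$, are often described by a $q$-Gaussian. We determine how accurate this description can be, measuring the error by the largest logarithmic ratio of the two densities over the whole real line. For Gaussian noise we prove that the best $q$-Gaussian has an error of exact order $b/(q-1)^2$, where $q$ is fixed by the tail exponent. This holds throughout the region of strict stationarity, infinite variance included. The error vanishes if and only if $b\to0$ and $1-b-c=o(b^{3/2})$. We also derive corrections of every order, with uniform remainders, and an explicit asymptotic formula for the tail amplitude. For $q_n$-Gaussian noise with $1<q_n<7/5$ the criterion is reversed: as $b\to0$, the error vanishes if and only if $(1-b-c)/b^2\to\infty$. For this noise and $c\to1$, the density is given uniformly by a hypergeometric law with two indices.

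## I. Introduction

Many time series, in finance as in turbulence, are produced by a noise whose amplitude itself fluctuates. Their stationary distributions are mixtures, with tails fatter than those of the noise. The standard discrete-time models of this mechanism are Engle's $ARCH$ process [1] and Bollerslev's $GARCH$ generalisation [2]. Even for $GARCH(1,1)$ the stationary density is not known in closed form, although finite-horizon prediction densities have been computed [3]. Queirós and Tsallis [4] proposed to approximate it by a $q$-Gaussian, the distribution that maximises the entropy $S_q$ [5]. They fixed $q$ by matching the kurtosis, tested the ansatz by simulation, and interpreted it through superstatistics [6].

Rigorous results deal with either the far tail or the centre of the distribution. The tail is a power law [7–9]. Its amplitude can be represented through averages over the stationary law or over auxiliary processes [8,10,11], and is explicit in special cases [8,12]. As for the centre, Nelson's diffusion limit [13] has an inverse Gamma squared volatility, and hence $q$-Gaussian returns when the noise is Gaussian. Convergence in distribution to the inverse Gamma law was studied in Refs. [14,15] and proved under weak moment conditions by Boenkost and Kersting [16], whose theorem is the closest to ours. Blanchet and Glynn [17] obtained Edgeworth expansions in a regime where the limit is Gaussian. To our knowledge, no previous result controls the ratio of the densities uniformly from the centre to the tail.

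In this manuscript we obtain such control, with matching lower bounds, and so decide when a $q$-Gaussian describes returns of all sizes. In Sec. II we introduce the model and an exact relation for its stationary law. In Sec. III we treat Gaussian noise, and in Sec. IV $q_n$-Gaussian noise. Sec. V contains some final comments.

## II. The GARCH model

The $GARCH(1,1)$ process is defined by

$$z_t=\sigma_t\omega_t,\qquad \sigma_t^2=a+b\,z_{t-1}^2+c\,\sigma_{t-1}^2,\qquad (a,b>0,\ c\ge0).\tag{1}$$

The $\omega_t$ are independent, with unit variance. They are either Gaussian ($q_n=1$) or $q_n$-Gaussian, with density

$$P_n(\omega)\propto\Big(1+\frac{\omega^2}{2n-2}\Big)^{-n-1/2},\qquad n\equiv\frac1{q_n-1}-\frac12 .\tag{2}$$

We assume $n>2$, i.e., $q_n<7/5$, so that the noise has a finite kurtosis, as required in Ref. [4]. Rescaling $z$, we set $a=1$, and we write

$$X=\sigma_t^2,\qquad A=c+b\omega^2,\qquad Y=\ln A,\qquad \theta=1-b-c,\qquad \|A\|_s=\langle A^s\rangle^{1/s}.$$

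We use the following known facts [7–9,18]. A strictly stationary solution exists if and only if $\langle Y\rangle<0$, which we always assume. Then $c<1$, $X\ge x_0\equiv1/(1-c)$, and $X$ has the same law as $1+AX$ with $A$ independent of $X$. The equation

$$\langle A^\alpha\rangle=1\tag{3}$$

has a single positive root $\alpha$, which is smaller than $n$ for the noise (2). The moments $\langle X^s\rangle$ are finite for $s<\alpha$, and $\langle X\rangle=1/\theta$ if $\alpha>1$. For some $C_\infty>0$,

$$\Pr(X>x)\sim C_\infty x^{-\alpha},\qquad \Pr(|z|>x)\sim C_\infty\langle|\omega|^{2\alpha}\rangle x^{-2\alpha}.\tag{4}$$

Below, $C$ denotes positive constants that may change from line to line, and $f\asymp g$ means that $f/g$ lies between two such constants. They never depend on $b$, $c$ or $z$. If $c\ge1/2$, then $|Y|\le2|A-1|$ and $0\le A-1-Y\le2(A-1)^2$. Since $\theta>-b$ and $\langle Y\rangle<0$, it follows that

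$$\theta\le-\langle Y\rangle\le\theta+C(\theta^2+b^2),\qquad\theta\ge-Cb^2\qquad(c\ge1/2).\tag{5}$$

Let us now derive the exact relation. Put $\varphi(v)=(1-e^{\alpha v})_+/\alpha$ and $w(y)=\langle\varphi(Y-y)\rangle-\varphi(-y)$. By Eq. (3),

$$w(y)=\begin{cases}\alpha^{-1}\big\langle(1-A^\alpha e^{-\alpha y})_+\big\rangle,&y<0,\\[2pt] \alpha^{-1}\big\langle(A^\alpha e^{-\alpha y}-1)_+\big\rangle=\int_1^\infty s^{\alpha-1}\Pr(A>se^y)\,ds,&y>0.\end{cases}\tag{6}$$

Thus $w\ge0$, and

$$\int\psi(y)w(y)\,dy=\Big\langle\int_0^Y\psi(y)\,\frac{e^{\alpha(Y-y)}-1}{\alpha}\,dy\Big\rangle .\tag{7}$$

The total mass of $w$ is $\mu\equiv-\langle Y\rangle/\alpha$. Let $\xi$ have density $w/\mu$, let $U$ be uniform on $[0,1]$, with $X,\xi,U$ independent, and put $V=X-U$. Note that $\xi\ge\ln c$ and $cX\le V\le X$.

Since $AX$ has the law of $X-1$, the average $\langle w(t-\ln X)\rangle$ equals $\langle\varphi(\ln(X-1)-t)-\varphi(\ln X-t)\rangle$. Writing this difference as an integral, we get

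$$e^{\alpha t}\langle w(t-\ln X)\rangle=J(t)\equiv\langle V^{\alpha-1};V<e^t\rangle ,\tag{8}$$

where the semicolon restricts the average to the event shown. Multiplying by $e^{-\alpha t}g(e^t)$ and integrating gives, for every $g\ge0$,

$$\mu\,\langle g(Xe^\xi)\rangle=\Big\langle V^{-1}\int_0^1t^{\alpha-1}g(V/t)\,dt\Big\rangle .\tag{9}$$

Eq. (8) is a smoothed form of Goldie's implicit renewal equation [8], and $\xi$ is an exponential analogue of the zero-bias transformation of Goldstein and Reinert [19]. The idea of extracting relative errors from identities of this kind is due to Chen, Fang and Shao [20]. Differential equations for transforms of the stationary law appear in Refs. [15,16].

## III. The connection between GARCH and nonextensive statistical mechanics

### A. Stationary distribution for returns

Let $P(z)$ be the stationary density of the returns, and consider the normalised $q$-Gaussians

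$$p_{q',\mathcal B}(z)\propto\big[1+(q'-1)\mathcal Bz^2\big]^{-1/(q'-1)},\qquad(1<q'<3,\ \mathcal B>0).\tag{10}$$

We measure the quality of the best of them by

$$\Delta\equiv\inf_{q',\mathcal B}\ \sup_z\Big|\ln\frac{P(z)}{p_{q',\mathcal B}(z)}\Big| .\tag{11}$$

An approximation with error $\Delta$ reproduces every probability and every absolute moment within a factor $e^{\pm\Delta}$. By Eq. (4), the supremum can be finite only when $q'$ equals the index $q$ defined by

$$\beta\equiv\frac1{q-1}=\alpha+\frac12 .\tag{12}$$

This replaces the kurtosis rule of Ref. [4]. For Gaussian noise that rule gives the exponent $1+[1-(b+c)^2]/(2b^2)$ in place of $\alpha$, and its error is unbounded whenever the two differ.

In the rest of this section the noise is Gaussian.

**Theorem 1.** *There is a numerical constant $C$ such that, for all $(b,c)$ in the region of strict stationarity,*

$$\frac1C\,\frac{b}{(q-1)^2}\le\Delta\le C\,\frac{b}{(q-1)^2}.\tag{13}$$

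*Along any sequence of parameters, $\Delta\to0$ if and only if $b\to0$ and $(1-b-c)/b^{3/2}\to0$.*

The discrepancy can also be computed. Put

$$\varepsilon=b\beta,\qquad\lambda=\frac{z^2}{2},\qquad u=\frac{\mu\lambda}{1+\mu\lambda}\in[0,1),$$

and let $p(z)\propto(1+\mu\lambda)^{-\beta}$ be normalised.

**Theorem 2.** *If $\varepsilon$ is below a numerical constant, then, uniformly in $z$,*

$$\ln\frac{P(z)}{p(z)}=\frac b6\Big[1+4\beta u-4\beta(\beta+1)u^2\Big]+O(b^2\beta^3).\tag{14}$$

*More generally, for each $N\ge1$ and $\varepsilon\le\varepsilon_N$, a finite recursion and normalisation determine a polynomial $\Pi_N$, of degree bounded in terms of $N$, such that*

$$\ln\frac{P(z)}{p(z)}=\Pi_N(u)+O(\beta\varepsilon^{N+1}).\tag{15}$$

*The constants in the remainders depend only on $N$.*

We prove Theorem 2 first, in four steps.

*The size of $\xi$.* Let $\Lambda(v)=\ln\langle e^{v(\omega^2-1)}\rangle=-v-\frac12\ln(1-2v)$. For $0<v<1/2$ it obeys $v^2<\Lambda(v)\le v^2/(1-2v)$. From $A\le e^{A-1}$,

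$$\ln\|A\|_s\le-\theta+\frac{b^2s}{1-2bs},\qquad(0<bs<1/2).\tag{16}$$

For $s=\max(\alpha,1)$ the left side is nonnegative, so $\theta\le4b\varepsilon$ when $\varepsilon$ is small. Hence $c\ge e^{-2b}$, and Eq. (5) gives $|\theta|\le Cb\varepsilon$. Consequently

$$|Y|\le Cb(1+\omega^2),\qquad Y=b(\omega^2-1)+O\big(b\varepsilon(1+\omega^4)\big).$$

In Eq. (7) the fraction equals $(Y-y)[1+O(\alpha|Y|e^{\alpha|Y|})]$. The second and third moments of $\omega^2-1$ are $2$ and $8$. Therefore, for some numerical $\delta_0>0$,

$$\mu=b^2[1+O(\varepsilon)],\quad\langle\xi\rangle=\tfrac43b[1+O(\varepsilon)],\quad\langle e^{\delta_0|\xi|/b}\rangle\le C,\quad\xi\ge-2b.\tag{17}$$

*A priori bounds.* For $r=\frac12,\frac32,\dots$, define $g_r(x)=x^{-r}e^{-\lambda/x}$ and

$$m_r(\lambda)=\langle g_r(X)\rangle,\qquad G_r(\lambda)=\langle g_r(V)\rangle,\qquad F_r(\lambda)=\langle g_r(Xe^\xi)\rangle=\langle e^{-r\xi}m_r(\lambda e^{-\xi})\rangle .$$

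Then $P=m_{1/2}/\sqrt{2\pi}$. Only finitely many $r$ are needed for each $N$, and constants may depend on them. Eq. (9) reads $\mu F_r(\lambda)=\int_0^1t^{\alpha+r-1}G_{r+1}(\lambda t)\,dt$. Thus $\lambda^{\alpha+r}F_r$ is increasing and, as $F_r'=-F_{r+1}$,

$$(\alpha+r)\mu F_r=\mu\lambda F_{r+1}+G_{r+1}.\tag{18}$$

We claim that $m_r\asymp F_r$. Since $\xi\ge-2b$ and $m_r$ decreases,

$$m_r(\lambda)\le CF_r(\lambda e^{-2b})\le Ce^{2b(\alpha+r)}F_r(\lambda)\le CF_r(\lambda).$$

For the converse, split the average defining $F_r$ at $\xi=Lb$. The last bound and the monotonicity of $\lambda^{\alpha+r}F_r$ give

$$F_r(\lambda)\le e^{2br}m_r(\lambda e^{-Lb})+C\langle e^{\alpha\xi};\xi>Lb\rangle F_r(\lambda).$$

By Eq. (17), the last coefficient is below $1/2$ for a large fixed $L$. Hence $F_r(\lambda)\le CF_r(\lambda e^{Lb})\le Cm_r(\lambda)$, which proves the claim. In particular,

$$e^{-rt}m_r(\lambda e^{-t})\le Ce^{\alpha t_+}m_r(\lambda),\qquad(t\ge-2b).\tag{19}$$

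Moreover $m_r(\lambda/c)\le G_r(\lambda)\le c^{-r}m_r(\lambda)$, so $G_r\asymp m_r$ as well. Eq. (18) now shows that

$$\rho_r\equiv\frac{(1+\mu\lambda)\,m_{r+1}}{(\alpha+r)\,\mu\,m_r}\asymp1 .$$

With $(x)_k$ denoting the rising factorial, we thus have

$$\frac{\lambda^jm_{r+k+j}}{m_r}=\mu^k(1-u)^ku^j(\alpha+r)_{k+j}\,\rho_r\cdots\rho_{r+k+j-1}=O(\mu^k\beta^{k+j}).\tag{20}$$

*Expansion.* The function $(x\partial_x)^kg_r$ is a linear combination of the $\lambda^jg_{r+j}$ with $j\le k$. Likewise, $\partial_x^kg_r$ is a linear combination of the $\lambda^jg_{r+k+j}$ with $j\le k$. The coefficients depend only on $r$ and $k$. Taylor's formula in $\xi$ and in $U$ gives

$$\begin{aligned}f_r\equiv\frac{F_r}{m_r}&=\sum_{k=0}^N\frac{\langle\xi^k\rangle}{k!}\frac{\langle(x\partial_x)^kg_r(X)\rangle}{m_r}+O(\varepsilon^{N+1}),\\ \gamma_r\equiv\frac{G_r}{m_r}&=\sum_{k=0}^N\frac{1}{(k+1)!}\frac{\langle(-\partial_x)^kg_r(X)\rangle}{m_r}+O(\varepsilon^{N+1}).\end{aligned}\tag{21}$$

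Indeed, by Eqs. (19) and (20), the first remainder is at most $C\beta^{N+1}\langle|\xi|^{N+1}e^{\alpha|\xi|}\rangle\le C\varepsilon^{N+1}$. The second is at most $C(\mu\beta^2)^{N+1}$, because $cX\le V\le X$. By Eq. (20), the $k$th terms of the two sums are polynomials in $u$ and the $\rho$'s, with coefficients $O(\varepsilon^k)$ and $O(\varepsilon^{2k})$ respectively. Eq. (18) closes the system:

$$\rho_r=\frac{f_r}{uf_{r+1}+(1-u)\gamma_{r+1}}.\tag{22}$$

It gives first $\rho_r=1+O(\varepsilon)$. Suppose the $\rho$'s are known up to $O(\varepsilon^k)$ as polynomials in $u$ with bounded coefficients. Then Eq. (21) gives the $f$'s and $\gamma$'s up to $O(\varepsilon^{k+1})$. Expanding the quotient (22) gives the $\rho$'s to that accuracy too. This is the recursion mentioned in the theorem.

*Integration.* Eq. (18) with $r=1/2$ is equivalent to

$$\frac{d}{du}\ln\big[(1+\mu\lambda)^\beta F_{1/2}\big]=\beta\,\frac{\gamma_{3/2}-f_{3/2}}{uf_{3/2}+(1-u)\gamma_{3/2}}.\tag{23}$$

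The range of $u$ is bounded, so integration preserves uniform errors. Subtracting $\ln f_{1/2}$ and normalising proves Eq. (15).

To first order, $\gamma_r=1+O(\varepsilon^2)$ and $f_r=1+\langle\xi\rangle[(\alpha+r)u-r]+O(\varepsilon^2)$. Hence

$$\ln(P/p)=\text{const}+\Pi(u)+O(\beta\varepsilon^2),\qquad\Pi(u)=\tfrac23b\beta\,[u-(\beta+1)u^2].$$

Under $p$, the variable $u$ has the Beta$(\frac12,\alpha)$ law. This gives $\langle\Pi\rangle=-b/6$ and $\langle\Pi^2\rangle\le Cb^2$, while $\Pi\le b/6$ everywhere. Normalisation therefore makes the constant equal to $b/6+O(\beta\varepsilon^2)$, which is Eq. (14). ∎

### B. Stationary distribution for (squared) volatility

The density $p$ is the Gaussian mixture with variance $1/(\mu\Gamma_\alpha)$, where $\Gamma_s$ denotes a Gamma variable of shape $s$ and unit scale. Letting $z\to\infty$ in Eq. (14) and using Eq. (4), we obtain the amplitude of the volatility tail for small $\varepsilon$:

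$$C_\infty=\frac{\mu^{-\alpha}}{\Gamma(\alpha+1)}\exp\Big[-\frac23\,b\,\alpha(\alpha+1)+O(b^2\beta^3)\Big].\tag{24}$$

Eq. (15) supplies all higher corrections.

To prove Theorem 1 we also need the volatility distribution when $\varepsilon$ is not small. Fix $\varepsilon_0>0$, on which constants may now depend, and suppose $b\beta\ge\varepsilon_0$. We start with three facts.

First, $b\beta\le C$ always. This follows from $1\ge b\|\omega^2\|_\alpha$ and $\|\omega^2\|_\alpha=2[\Gamma(\beta)/\Gamma(\frac12)]^{1/\alpha}\asymp\beta$.

Second, there are $\alpha_1\ge2$ and $\eta>0$ such that

$$b^2\alpha\le(1-\eta)\theta\qquad(\alpha>\alpha_1,\ b\beta\ge\varepsilon_0).\tag{25}$$

To see this, take a sequence with $\alpha\to\infty$, $b\alpha\to v\in[\varepsilon_0,C]$ and $\theta/b\to\tau\in[0,\infty]$. If $\tau<\infty$, then $A^\alpha\to e^{v(\omega^2-1-\tau)}$, and Fatou's lemma gives $\Lambda(v)\le v\tau$. In either case $\theta/(b^2\alpha)\to\tau/v>1$, which proves Eq. (25). In particular $b\le C\theta$ and $x_0\asymp1/\theta$ in that region.

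Third, $\langle A^s\rangle\langle X^s\rangle=\langle X^s(1-1/X)^s\rangle$. Jensen's inequality with weight $X^s$ then yields

$$\langle X^s\rangle\le\frac{\langle X^{s-1}\rangle}{1-\|A\|_s},\qquad(1\le s<\alpha).\tag{26}$$

Now define $\nu(ds)=\langle X^\alpha;\ln X\in ds\rangle$ and $\tilde w(y)=e^{\alpha y}w(y)$. Eq. (8) says that $\tilde w*\nu=J$. The function $J$ increases to $I=\langle V^{\alpha-1}\rangle$. This limit is finite, because $V\le X$ and $V$ has density at most one. We have

$$\tilde w(y)\ge e^{-C\beta}\quad(0<y\le1),\qquad\tilde w(y)\le e^{C\beta}e^{-\beta|y|}\quad(y\neq0).\tag{27}$$

The first bound follows from $w(y)\ge\frac12\Pr(A>2e)\ge e^{-C/b}$. For the second, when $y>0$, use $w(y)\le\langle e^{(2\alpha+1)(Y-y)}\rangle$ and $\|A\|_{2\alpha+1}\le1+Cb\beta\le C$. When $y<0$, use $w(y)\le\int_{-\infty}^y\Pr(Y<v)\,dv\le2b^{-1/2}e^{y/2}$.

The first bound shows that $\nu$ gives mass at most $e^{C\beta}I$ to every unit interval. Next we find $t_0$ with

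$$e^{t_0}\le Cx_0,\qquad J(t_0)\ge e^{-C\beta}I.\tag{28}$$

If $\alpha\le\alpha_1$, then for $t\ge0$ we have $I-J(t)\le C\langle X^{\alpha-1};X>e^t\rangle\le CIe^{-t}$. A constant $t_0$ therefore suffices.

If $\alpha>\alpha_1$, Eqs. (16) and (25) give $\ln\|A\|_s\le-\theta/2$ for $s\le\delta\alpha$, with $\delta$ a small constant. The function $\ln\langle A^s\rangle$ is convex and vanishes at $\alpha$, so

$$1-\|A\|_s\ge\frac{\theta(\alpha-s)}{C\alpha},\qquad(0<s<\alpha).$$

Iterating Eq. (26) $k=\lfloor\alpha\rfloor-1$ times, and applying Jensen's inequality to the remaining moment, we get

$$I\le\langle X^{\alpha-1}\rangle\le\theta^{1-\alpha}\frac{(C\alpha)^k}{k!}\le e^{C\beta}x_0^{\alpha-1}.$$

Take $e^{t_0}=2/\theta$. The event $\{X\le2/\theta,\ U\le1/2\}$ has probability at least $1/4$, and $V\ge x_0/2$ on it. Hence $J(t_0)\ge\frac14(x_0/2)^{\alpha-1}$, and Eq. (28) follows.

Let $t\ge t_0$. In $\int\tilde w(t-s)\,\nu(ds)=J(t)$, the region $|t-s|>L$ contributes at most $e^{(C-L)\beta}I$. This is less than $J(t)/2$ for a large constant $L$. Therefore $\nu([t-L,t+L])\ge e^{-C\beta}I$.

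We insert these bounds in $m_{1/2}(\lambda)=\int e^{-\beta s}\exp(-\lambda e^{-s})\,\nu(ds)$. From above,

$$m_{1/2}\le e^{C\beta}I\int_{x_0}^\infty x^{-\beta-1}e^{-\lambda/(ex)}dx\le e^{C\beta}I\min\{x_0^{-\beta},(\beta/\lambda)^\beta\}.$$

From below, we keep only the window centred at $t=\ln(e^{t_0}+\lambda/\beta)$. The result is

$$m_{1/2}(\lambda)=e^{O(\beta)}\,I\,(x_0+\lambda/\beta)^{-\beta}.\tag{29}$$

After normalisation, $\Delta\le C\beta\le Cb\beta^2$. Together with Eq. (14), this proves the upper bound in Eq. (13).

### C. Accuracy of the best $q$-Gaussian

It remains to show that no choice of scale does better. We distinguish three regions.

*Small $b\beta$.* Replacing $\mu$ by $\mu e^s$ in $p$ adds a constant and $\beta\ln[1+(e^s-1)u]$ to Eq. (14). Call the resulting error $E(u)$. If $\sup|E|\le C\beta\varepsilon$, comparison of $u=0$ with $u\to1$ forces $s=O(\varepsilon)$. Then

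$$E(u)=\text{const}+\Pi(u)+\beta su+O(\beta\varepsilon^2).$$

The second difference $E(0)-2E(\frac12)+E(1^-)$ equals $-b\beta(\beta+1)/3+O(\beta\varepsilon^2)$. Thus $\Delta\ge b\beta^2/24$ if $\varepsilon$ is below a numerical constant. We take this constant as $\varepsilon_0$.

When $b\beta^2$ is small, normalisation also gives $\langle E\rangle=O(b^2\beta^4)$ under $p$. This fixes the sharp constant:

$$\Delta=\frac{2bq}{3(q-1)^2}\Big[\min_{s}\max_{0\le u\le1}\big|u^2-su-\langle u^2-su\rangle\big|+O(b\beta^2)\Big],\tag{30}$$

where $\langle u\rangle=1/(2\beta)$ and $\langle u^2\rangle=3/[4\beta(\beta+1)]$. The minimum lies between $1/8$ and $1/4$.

*$b\beta\ge\varepsilon_0$ and $\beta$ bounded.* We must show that $\Delta$ stays away from zero. Otherwise, along some sequence,

$$\frac{m_{1/2}(x_0\lambda)}{m_{1/2}(0)}=[1+o(1)]\,(1+\lambda/K)^{-\beta}$$

uniformly in $\lambda$, with $K\asymp1$ by Eq. (29). The left side is the Laplace transform of a probability measure on $[0,1]$, since $X\ge x_0$. Along a subsequence, the right side tends to the transform of a Gamma law, whose support is unbounded. This contradicts the continuity theorem.

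*$b\beta\ge\varepsilon_0$ and $\beta\to\infty$.* We must show that $\Delta\ge\alpha/C$. Suppose instead that $\Delta=o(\alpha)$ along a sequence. Comparing even moments of $z$, there are scales $K$ such that, uniformly in integers $k\le\alpha/2$,

$$\langle X^k\rangle=e^{o(\alpha)}\frac{K^k}{(\alpha-1)\cdots(\alpha-k)}.$$

For $k=\lfloor\delta\alpha\rfloor$ this gives

$$\ln\|X\|_k=\ln(K/\alpha)+S(\delta)+o(1),\qquad S(\delta)\equiv-\frac1\delta\int_0^\delta\ln(1-x)\,dx>0 .$$

Now $\|X\|_k\ge1/\theta$ for arbitrarily small $\delta$, and $S(0^+)=0$. It follows that $\liminf\ln(\theta\|X\|_k)\ge S(\delta)$ for every fixed $\delta\le1/2$. Choose $\delta$ so small that $bk\le\min(\frac14,\frac\eta4)$. Passing to a subsequence, there are two cases.

If $\theta/b\to\infty$, Minkowski's inequality at fixed $A$ gives $1\le\big\|A+\|X\|_k^{-1}\big\|_k$. As in Eq. (16), this implies $\|X\|_k^{-1}\ge\theta-2b^2k\ge\theta-b/2$. Hence $\theta\|X\|_k\to1$, a contradiction.

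If $\theta/b$ is bounded, then $\theta\to0$. For $j\le k$, Eqs. (16) and (25) give

$$1-\|A\|_j\ge[1-o(1)]\,\theta\,[1-(1-\eta/2)j/\alpha].$$

By Eq. (26),

$$\limsup\ln(\theta\|X\|_k)\le-\frac1\delta\int_0^\delta\ln[1-(1-\eta/2)x]\,dx<S(\delta),$$

again a contradiction. Since $b\beta\le C$, the proof of Eq. (13) is complete.

Finally we translate the condition $b\beta^2\to0$. It implies $b\to0$ and $|\theta|\le Cb^2\beta=o(b^{3/2})$. Conversely, suppose $b\to0$ and $\theta=o(b^{3/2})$. Eq. (25) excludes $b\beta\ge\varepsilon_0$. Eqs. (5) and (17) then give $\alpha\le C(1+|\theta|/b^2)$, whence $b\beta^2\to0$. This proves Theorem 1. ∎

## IV. Returns driven by $q_n$-Gaussian noise

We now fix $n>2$ in Eq. (2), and constants may depend on $n$. The noise satisfies $\Pr(\omega^2>t)=C_nt^{-n}[1+O(1/t)]$. Define

$$C_n=\frac{(2n-2)^n\,\Gamma(n+\frac12)}{\sqrt\pi\,\Gamma(n+1)},\quad\mu_0=\frac{b^2}2\mathrm{Var}(\omega^2)=\frac{(2n-1)b^2}{2(n-2)},\quad\kappa=\frac{C_nb^n}{n-\alpha},\tag{31}$$

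and a second index $\beta'=\alpha'+\frac12$, where $\alpha'=n+\kappa/\mu_0$. In this section $\lambda=z^2/(2n-2)$. Consider the normalised density

$$p_*(z)\propto{}_2F_0(\beta,\beta';;-\mu_0\lambda)\equiv\big\langle(1+\mu_0\lambda\Gamma_{\beta'})^{-\beta}\big\rangle=\big\langle e^{-\mu_0\lambda\Gamma_\beta\Gamma_{\beta'}}\big\rangle ,\tag{32}$$

with independent Gamma variables.

**Theorem 3.** *(i) As $c\to1$, $\sup_z|P(z)/p_*(z)-1|\to0$, uniformly over all $b$ in the region of strict stationarity.*

*(ii) Along any sequence with $b\to0$, $\Delta\to0$ if and only if $(1-b-c)/b^2\to\infty$.*

For the proof, put

$$h_r(x)=\frac{x^n}{(x+\lambda)^{n+r}},\qquad\tilde h_r(x)=\frac{x^{n+1}}{(x+\lambda)^{n+r+1}}\le h_r(x),\qquad H_r(\lambda)=\langle h_r(X)\rangle .$$

Then $P\propto H_{1/2}$ and $H_r'=-(n+r)H_{r+1}$. Eq. (9) becomes

$$\Psi_r(\lambda)\equiv\mu\langle\tilde h_r(Xe^\xi)\rangle=\int_0^1t^{\alpha+r-1}\langle h_{r+1}(V)\rangle\big|_{\lambda\to\lambda t}\,dt .\tag{33}$$

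Direct computation gives

$$\int_0^\infty e^{-ny}\tilde h_r(xe^y)\,dy=\frac{h_r(x)}{n+r},\qquad\tilde h_r=\frac{(n+r+\lambda\partial_\lambda)h_r}{n+r}.\tag{34}$$

For $t\ge2$ we have $\Pr(A>t)=C_nb^nt^{-n}[1+O(1/t)]$. Inserting this in Eq. (6),

$$w(y)=w_0(y)+\big[\kappa e^{-ny}+O(b^ne^{-(n+1)y})\big]\mathbf 1_{y>0}.\tag{35}$$

Here $w_0=w$ for $y<0$, $w_0=\int_1^2s^{\alpha-1}\Pr(A>se^y)\,ds$ for $0<y<1$, and $w_0=0$ for $y\ge1$. For $y>0$ we have $e^{-(n+1)y}\tilde h_r(xe^y)\le\tilde h_r(x)$ and $e^{-ny}\tilde h_r(xe^y)\le h_r(x)$. Taking the geometric mean, the $O$-term contributes to $\int\tilde h_r(xe^y)w(y)\,dy$ at most

$$Cb^n(\tilde h_rh_r)^{1/2}\le Cb^{(n-2)/2}(\mu_0\tilde h_r+\kappa h_r).\tag{36}$$

### A. The limit $c\to1$

Stationarity forces $b\to0$ and $\theta\to0$. It suffices to argue along subsequences.

We first show that $w_0$ acts as a point mass $\mu_0$ at the origin. Its total mass is at most $C\langle Y^2\rangle\le C(\theta^2+b^2)$. If $\theta>b^{3/2}$, both this mass and $\mu_0$ are $o(\theta)$, and $\theta\le n\mu$ by Eq. (5). If $\theta\le b^{3/2}$, Eq. (5) shows that $Y/b\to\omega^2-1$, with $|Y|/b\le C(1+\omega^2)$. By dominated convergence, $b^{-1}w_0(by)$ then converges in $L^1$ to a function of mass $\frac12\mathrm{Var}(\omega^2)$. In both cases,

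$$\int\psi w_0\,dy=\mu_0\psi(0)+o(\mu_0+\mu),$$

uniformly over functions $\psi$ with bounded supremum and Lipschitz norms on $[-1,1]$. Taking $\psi=1$ gives $\mu=[1+o(1)]\mu_0\alpha'/n$.

We may also take $\psi(y)=\tilde h_r(xe^y)/\tilde h_r(x)$, whose logarithmic derivative is bounded by $n+r+1$. With Eqs. (34)–(36), we obtain

$$\Psi_r=[1+o(1)]\,\frac{\mu_0}{n+r}\,(\alpha'+r+\lambda\partial_\lambda)H_r ,$$

uniformly in $\lambda$. Moreover $h_{r+1}(V)=[1+o(1)]h_{r+1}(X)$, since $cX\le V\le X$. The inverse of $s+\lambda\partial_\lambda$ is the positive operator $f\mapsto s^{-1}\langle f(\lambda B_s)\rangle$, where $B_s$ has the Beta$(s,1)$ law. Eq. (33) therefore gives

$$\mu_0(\alpha+r)(\alpha'+r)H_r(\lambda)=[1+o(1)]\,\big\langle-H_r'(\lambda B_{\alpha+r}B_{\alpha'+r})\big\rangle ,\tag{37}$$

with independent Beta variables and a uniform error.

Let $\ell=\mu_0\beta'\lambda$, $Q(\ell)=P(z)/P(0)$ and $Q_*(\ell)=p_*(z)/p_*(0)$. With $B=B_\beta B_{\beta'}$, Eq. (37) for $r=1/2$ reads

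$$\beta Q(\ell)=[1+o(1)]\,\langle-Q'(\ell B)\rangle .\tag{38}$$

The function $Q_*$ satisfies this equation exactly, because $B_s\Gamma_{s+1}$ has the law of $\Gamma_s$.

Both $Q$ and $Q_*$ are Laplace transforms of probability measures on $[0,\infty)$. By Eq. (37) at $\lambda=0$, for successive $r$, the $k$th moments of both measures are $[1+o(1)](\beta)_k(\beta')_k/\beta'^k$. Pass to a subsequence on which $\beta$ and $1/\beta'$ converge. The limiting moments are at most $C^k(k!)^2$, so they satisfy Carleman's condition on the half-line. Hence $-Q'$ and $-Q_*'$ converge, uniformly on bounded sets, to the same positive function.

To reach all $\ell$ we need a tail bound. The explicit formulas show that $-\ell Q'\le CQ$, and log-convexity gives $-Q'/Q\le-Q'(0)$. Thus $-Q'\le CQ/(1+\ell)$. Suppose $Q\le C(1+\ell)^{-s}$, and let $s'=\min(s+1,\beta-\frac14)$. Eq. (38) then gives

$$Q\le C\langle B^{-s'}\rangle(1+\ell)^{-s'}\le C(1+\ell)^{-s'}.$$

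Starting from $s=0$, after a bounded number of steps we reach $-Q'\le C(1+\ell)^{-\beta-3/4}$. The same argument applies to $Q_*$.

The density of $B$ is $t^{\beta-1}$ times a decreasing function. So the fraction of $\langle-Q'(\ell B)\rangle$ that comes from $\ell B>L\ge1$ is at most

$$\frac{\int_L^\infty|Q'(x)|x^{\beta-1}dx}{\int_0^1|Q'(x)|x^{\beta-1}dx}\le CL^{-3/4}$$

for every $\ell$, and likewise for $Q_*$. On $[0,L]$ we have $Q'/Q_*'\to1$. Eq. (38) now gives $Q/Q_*\to1$ uniformly. Both densities are normalised, so part (i) follows.

We turn to part (ii) for $c\to1$. If $\beta'\to\infty$, then $(1+\ell)^\beta Q_*(\ell)\to1$ uniformly, because $(1+\ell)/(1+\ell\Gamma_{\beta'}/\beta')$ lies between $1$ and $\beta'/\Gamma_{\beta'}$. Hence $\Delta\to0$. If $\beta'$ has a finite limit, $\Delta\to0$ would make the limiting variable $\Gamma_\beta\Gamma_{\beta'}$ equal in law to a multiple of $\Gamma_\beta$. This is impossible, since its coefficient of variation is strictly larger.

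Finally, Eq. (5) gives

$$[1+o(1)]\,\mu_0\alpha\alpha'/n=\theta+O(\theta^2+b^2),$$

while $(n-\alpha)(\alpha'-n)=C_nb^n/\mu_0\to0$. So $\alpha'\to\infty$ exactly when $\theta/b^2\to\infty$.

### B. The limit $b\to0$ with $c\to c_*<1$

Here $\theta/b^2\to\infty$, and we must show that $\Delta\to0$. We take $r=1/2$ and drop this index. Constants may depend on $c_*$.

Since $\langle A^s\rangle\to c_*^s$ for $0<s<n$, we have $\alpha\to n$. Splitting Eq. (3) at $A=2$ gives $1=c_*^n+\alpha\kappa+o(1)$, so $\kappa\asymp1$. Also $X-x_0\to0$ in probability, since $X\ge x_0$ and $\langle X\rangle=1/\theta$. Hence

$$(x_0+\lambda)^\beta H(\lambda)=x_0^n+o(1)\quad\text{uniformly on bounded sets.}\tag{39}$$

The expansion of $\Pr(A>t)$ now holds for all $t\ge1$, so Eq. (35) holds with $w_0=0$ for $y>0$. For $y<0$ we use $w\le1/\alpha$. This gives

$$\Psi=\Big[\frac{\kappa}{n+\frac12}+o(1)\Big]H+R,\qquad0\le R\le C\lambda^{-1/2}\big\langle\min(1,X/\lambda)^{n+1}\big\rangle .\tag{40}$$

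For $\lambda\ge1$ we have $h_{3/2}(V)\le Ch_{1/2}(X)/\lambda$. Eqs. (33) and (40) then yield

$$0\le\frac{d}{d\lambda}\ln(\lambda^\beta\Psi)\le\frac{CH}{\lambda^2\Psi}\le\frac C{\lambda^2}.$$

As $\Psi(1)\asymp1$, it follows that $\lambda^\beta\Psi(\lambda)=[1+O(1/L)]L^\beta\Psi(L)\asymp1$ for $\lambda\ge L\ge1$.

In particular $H\le C\lambda^{-\beta}$, whence $\Pr(z^2>t)\le Ct^{-\alpha}$. Now $X=x_0+b\sum_{j\ge0}c^jz_{-j}^2$, where the $z_{-j}$ are past returns. A union bound with weights proportional to $[(1+c_*)/2]^j$ gives $\Pr(X>x_0+t)\le Cb^\alpha t^{-\alpha}$. Therefore $\lambda^\beta R\le C(\lambda^{-1}+b^\alpha)$ for $\lambda\ge1$, and Eq. (40) gives

$$\lambda^\beta H(\lambda)=[1+O(1/L)+o(1)]\,L^\beta H(L),\qquad(\lambda\ge L).$$

Letting $L\to\infty$ extends Eq. (39) to all $\lambda$. Thus $\Delta\to0$, and Theorem 3 is proved. ∎

## V. Concluding remarks

We have turned the $q$-Gaussian ansatz for $GARCH(1,1)$ returns into a statement with a sharp range of validity. For Gaussian noise, the best possible error is of order $b/(q-1)^2$ at every stationary parameter value. It vanishes precisely when $b\to0$ and $|1-b-c|\ll b^{3/2}$. The corrected density (14) remains uniformly accurate for $|1-b-c|\ll b^{4/3}$. The order-$N$ form (15) does so for $|1-b-c|\ll b^{(N+3)/(N+2)}$.

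For $q_n$-Gaussian noise and small $b$, the process must instead stay far enough from $b+c=1$, namely $1-b-c\gg b^2$. In the diffusive range $1-b-c=O(b^2)$ no single entropic index suffices, and the two-index law (32) takes over.

Some limitations should be stated. The sharp constant (30) is obtained only when the error is small. Theorem 3 gives no rate and does not cover $q_n\ge7/5$. Its assumption $b\to0$ cannot simply be dropped, since for $c=0$ and $b=1/(2n-2)$ the returns are known to be exactly $q$-Gaussian [21]. Lastly, our criterion weighs the centre and the tails equally, so it does not contradict the good agreement over a finite range reported in Ref. [4].

## References

[1] R. F. Engle, Econometrica **50**, 987 (1982).

[2] T. Bollerslev, J. Econometrics **31**, 307 (1986).

[3] K. M. Abadir, A. Luati and P. Paruolo, *GARCH density and functional forecasts*, arXiv:1812.08409.

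[4] S. M. Duarte Queirós and C. Tsallis, *On the connection between financial processes with stochastic volatility and nonextensive statistical mechanics*, arXiv:cond-mat/0502151.

[5] C. Tsallis, J. Stat. Phys. **52**, 479 (1988).

[6] C. Beck and E. G. D. Cohen, Physica A **322**, 267 (2003).

[7] H. Kesten, Acta Math. **131**, 207 (1973).

[8] C. M. Goldie, Ann. Appl. Probab. **1**, 126 (1991).

[9] T. Mikosch and C. Stărică, Ann. Statist. **28**, 1427 (2000).

[10] N. Enriquez, C. Sabot and O. Zindy, *A probabilistic representation of constants in Kesten's renewal theorem*, arXiv:math/0703648.

[11] J. F. Collamore and A. N. Vidyashankar, *Tail estimates for stochastic fixed point equations via nonlinear renewal theory*, arXiv:1103.2317.

[12] J.-F. Chamayou and G. Letac, J. Theoret. Probab. **4**, 3 (1991).

[13] D. B. Nelson, J. Econometrics **45**, 7 (1990).

[14] D. Dufresne, Scand. Actuar. J. **1990**, 39 (1990).

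[15] D. Pirjol and L. Zhu, *Discrete sums of geometric Brownian motions, annuities and Asian options*, arXiv:1609.07558.

[16] F. Boenkost and G. Kersting, *Haldane's asymptotics for supercritical branching processes in an iid random environment*, arXiv:2109.10684.

[17] J. Blanchet and P. W. Glynn, *Approximations for the distribution of perpetuities with small discount rates*, preprint (2018).

[18] D. B. Nelson, Econometric Theory **6**, 318 (1990).

[19] L. Goldstein and G. Reinert, Ann. Appl. Probab. **7**, 935 (1997).

[20] L. H. Y. Chen, X. Fang and Q.-M. Shao, Ann. Probab. **41**, 262 (2013).

[21] M. K. Pitt and S. G. Walker, J. Amer. Statist. Assoc. **100**, 554 (2005).
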